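# Flat fields of Hilbert spaces and analytic continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lempert and Szőke proved that a flat analytic field of Hilbert spaces over a simply connected base is trivial, in an essentially unique way. We give a short proof of this theorem. The covariant Taylor series of an analytic section defines a germ of a function with values in one fixed fiber. We show that this germ continues to the whole base, and that the continuations, taken together, are the trivialization. The only tools are power series, the identity theorem, and covering spaces. The refinement for sections of class $C^n$ and the version for central curvature are also obtained.

## 1. Introduction

The theorem discussed in this paper comes from geometric quantization. The Hilbert space $H_s$ that quantization assigns to a classical system depends on an auxiliary choice $s\in S$, and one would like to identify the spaces that arise from different choices. In [ADW, Hi] this is done by parallel transport. When the $H_s$ are infinite dimensional, though, they are not known in advance to form a bundle, and parallel transport need not exist.

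Lempert and Szőke introduced smooth and analytic fields of Hilbert spaces to deal with this difficulty. Their main theorem on such fields, [LSz, Theorem 2.3.2], sharpened in [LSz, Theorem 5.1.2], states that a flat analytic field over a simply connected base can be trivialized, uniquely up to a constant unitary map. It is what turns their curvature computations into statements about uniqueness of quantization. Neither analyticity nor the condition on curvature can be omitted, see [LSz, Example 2.3.4] and [T]. Later work on Hilbert fields, such as [BB], quotes the theorem, and the simplest proof we know of is the one in the revised version of [LSz], which incorporates a simplification inspired by Tran.

That proof constructs a horizontal section through every vector. A series produces local horizontal sections from an analytic section $\varphi$, but its radius of convergence depends on $\varphi$. To overcome this, [LSz] develops a calculus of uniformly analytic families, based on Nelson's analytic domination [N] and on combinatorial estimates. It then embeds $S$ analytically in a Euclidean space, and exhausts the field by subfields on which the radius is uniform. The horizontal sections are found in completions of these subfields.

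Here we do without horizontal sections. We fix $o\in S$ and ask what function $\tilde\varphi\colon S\to H_o$ a given analytic section $\varphi$ should become once the field is trivialized. Near $o$ the answer is dictated by Taylor's formula. The derivatives of $\tilde\varphi$ have the same lengths as the covariant derivatives of $\varphi$, and this relation survives analytic continuation. Hence the radius of convergence cannot shrink to zero along a path, and $\tilde\varphi$ extends to all of $S$. Since each section is continued by itself, the radii of different sections are never compared. Uniform analyticity, the embedding, and the subfields all become unnecessary.

Section 2 contains the definitions and the statement. The trivialization is constructed in sections 3 and 4. Section 5 deduces the results of [LSz] on central curvature and on Hilbert bundles. No result of [LSz] is assumed.

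Several of the ideas have precedents. Continuing a Hilbert space valued germ because its inner products continue goes back to Calabi's work on isometric imbeddings [Ca]. A related extension theorem, for positive definite functions on groups, is [Ne, Theorem 7.3]. Building a unitary map by matching the inner products of derivatives is familiar from the rigidity theorems of [Ca, CD]. From [LSz] we keep the proof of uniqueness, the use of a covering space (there made of horizontal sections), the passage from weak to strong derivatives, and the twisting that removes central curvature. Lemma 4.2.1 is a relative of Tran's series, as explained after its proof.

## 2. Fields of Hilbert spaces

**2.1. Definitions.** The notions below are those of [LSz, sections 2 and 3.1]. Throughout, $S$ is a second countable real analytic manifold of dimension $d<\infty$, and $\operatorname{Vect}S$ is the space of its smooth complex vector fields. A Hilbert field $H\to S$ is a disjoint union of complex Hilbert spaces $H_s$, $s\in S$. Their inner products are denoted $h$, and the inner product of any other Hilbert space $(\ |\ )$. All norms are written $\|\ \|$. Thus for a section $\varphi$ of $H$, $\|\varphi\|$ is a function on $S$.

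**Definition 2.1.1.** A *smooth* Hilbert field is a Hilbert field together with a $C^\infty(S)$-module $\Gamma^\infty$ of sections, whose values are dense in each fiber, and linear operators $\nabla_\xi\colon\Gamma^\infty\to\Gamma^\infty$ that depend $C^\infty(S)$-linearly on $\xi\in\operatorname{Vect}S$. For $f\in C^\infty(S)$ and $\varphi,\psi\in\Gamma^\infty$ one requires that $h(\varphi,\psi)$ be smooth and
$$
\nabla_\xi(f\varphi)=(\xi f)\varphi+f\nabla_\xi\varphi,\qquad
\xi h(\varphi,\psi)=h(\nabla_\xi\varphi,\psi)+h(\varphi,\nabla_{\bar\xi}\psi).\tag{2.1.1}
$$
The field is *flat* if its curvature $R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ vanishes.

Multiplying by a cutoff function shows that $\nabla_\xi\varphi$ vanishes near any point near which $\xi$ or $\varphi$ does. We can therefore differentiate along locally defined vector fields. In analytic coordinates $x=(x_1,\dots,x_d)$ we write $\partial_j=\partial/\partial x_j$, $\nabla_j=\nabla_{\partial_j}$, and $\nabla^I=\nabla_1^{i_1}\cdots\nabla_d^{i_d}$ for a multiindex $I$. We also put $|x|=\sum|x_j|$.

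**Definition 2.1.2.** A section $\varphi\in\Gamma^\infty$ is *analytic* if for each compact $C\subset S$ and each finite set $\Xi$ of vector fields analytic near $C$, there are $M,\varepsilon>0$ such that
$$
\|\nabla_{\xi_n}\cdots\nabla_{\xi_1}\varphi\|\le M\,n!\,\varepsilon^{-n}\quad\text{on }C,\qquad n\ge0,\quad \xi_1,\dots,\xi_n\in\Xi.\tag{2.1.2}
$$
These sections form the set $\Gamma^\omega$. The field is *analytic* if their values are dense in each fiber.

We will use (2.1.2) only with $\Xi=\{\partial_1,\dots,\partial_d\}$, and only in the charts of one analytic atlas, translated and dilated as needed.

**Definition 2.1.3.** Let $V$ be a Hilbert space. A fiberwise unitary map $T\colon H\to V$ is a *trivialization* if for all $\varphi\in\Gamma^\infty$ and $\xi\in\operatorname{Vect}S$
$$
T\varphi\in C^\infty(S;V),\qquad T\nabla_\xi\varphi=\xi T\varphi.\tag{2.1.3}
$$
We abbreviate $T|H_s$ to $T_s$.

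Finally, $\Gamma^0(S)$ consists of the locally uniform limits $\varphi$ of sequences $\varphi_k\in\Gamma^\infty$. If the sequence can be chosen so that every $\nabla_\xi\varphi_k$ also converges locally uniformly, then $\varphi\in\Gamma^1(S)$, and $\nabla_\xi\varphi=\lim\nabla_\xi\varphi_k$. For $n\ge2$, $\varphi\in\Gamma^n(S)$ means that $\varphi$ and all $\nabla_\xi\varphi$ are in $\Gamma^{n-1}(S)$.

**2.2. Analytic functions.** We need two standard facts about functions with values in a Banach space.

(a) A smooth function that locally satisfies $\|\partial^If\|\le M|I|!\,\varepsilon^{-|I|}$ is analytic. If $\|v_I\|\le M|I|!\,\varepsilon^{-|I|}$, then $\sum v_Ix^I/I!$ is dominated by $M\sum_n(|x|/\varepsilon)^n$, and its sum is analytic for $|x|<\varepsilon$.

(b) (Identity theorem.) Let $f$ be analytic on a connected manifold. If at one point $f$ and all its derivatives lie in a closed subspace $W$, then all values of $f$ lie in $W$. This reduces to the case $W=0$ upon passing to the quotient.

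**Lemma 2.2.1.** *Suppose that in a chart $\varphi',\psi'$ are obtained from $\varphi,\psi\in\Gamma^\omega$ by applying finitely many $\nabla_j$. Then $h(\varphi',\psi')$ is analytic.*

*Proof.* Since $(n+m)!\le2^{n+m}n!\,m!$, on a given compact set $\varphi'$ and $\psi'$ also satisfy (2.1.2) for the coordinate vector fields, with some common $M,\varepsilon$. By (2.1.1), the derivatives of $h(\varphi',\psi')$ of order $n$ are bounded there by
$$
\sum_{k=0}^n\binom nk M^2\,k!\,(n-k)!\,\varepsilon^{-n}\le M^2\,n!\,(\varepsilon/2)^{-n}.
$$
Now apply (a). ∎

**2.3. The theorem.** The following combines Theorems 2.3.2 and 5.1.2 of [LSz].

**Theorem 2.3.1.** *Suppose $S$ is connected and $H\to S$ is an analytic Hilbert field.*

*(i) Any two trivializations $T\colon H\to V$ and $T'\colon H\to V'$ satisfy $T'=\tau T$ for some unitary $\tau\colon V\to V'$.*

*(ii) If $H$ is flat and $S$ is simply connected, then a trivialization $T\colon H\to V$ exists.*

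*(iii) In the situation of (ii), $\varphi\mapsto T\varphi$ is a bijection $\Gamma^n(S)\to C^n(S;V)$ for $n=0,1,\dots$, and $T\nabla_\xi\varphi=\xi T\varphi$ for all $\varphi\in\Gamma^1(S)$.*

*Proof of (i).* Fix $o\in S$ and let $\tau=T'_oT_o^{-1}$. If $\varphi\in\Gamma^\omega$, the function $f=(T'-\tau T)\varphi$ has derivatives $\partial^If=(T'-\tau T)\nabla^I\varphi$. So $f$ is analytic by (a), and it vanishes to infinite order at $o$. By (b), $f=0$. As the values of analytic sections are dense, $T'=\tau T$. ∎

Parts (ii) and (iii) are proved in the next two sections. There $H$ is flat and analytic, $S$ is connected and simply connected, a point $o\in S$ is fixed, and
$$
V=H_o.
$$

## 3. From sections to functions

**3.1. Comparing derivatives.** Let $\mathcal D$ be the algebra of differential operators generated by $C^\infty(S)$ and $\operatorname{Vect}S$. It acts on smooth $V$-valued functions. It also acts on $\Gamma^\infty$, if each vector field $\xi$ is replaced by $\nabla_\xi$. To see that this action is well defined, note that in a chart any expression for $P\in\mathcal D$ is brought to the unique form $\sum a_I\partial^I$ using only Leibniz's rule and $\partial_j\partial_k=\partial_k\partial_j$. By (2.1.1) and flatness the $\nabla_j$ obey the same rules, so that $P\varphi=\sum a_I\nabla^I\varphi$.

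**Lemma 3.1.1.** *Let $\varphi,\psi\in\Gamma^\omega$, let $U\subset S$ be open and connected, and let $f,g\colon U\to V$ be analytic. If*
$$
(Pf\,|\,Qg)=h(P\varphi,Q\psi)\qquad\text{for all }P,Q\in\mathcal D\tag{3.1.1}
$$
*holds at one point of $U$, then it holds at every point of $U$.*

*Proof.* It suffices to treat the case when $U$ lies in a chart. Then (3.1.1) holds exactly at the common zeros of the functions
$$
u_{I,J}=(\partial^If\,|\,\partial^Jg)-h(\nabla^I\varphi,\nabla^J\psi),
$$
which are analytic by Lemma 2.2.1. With $e_k$ the $k$th unit multiindex,
$$
\partial_ku_{I,J}=u_{I+e_k,J}+u_{I,J+e_k}.
$$
Hence at a common zero all $u_{I,J}$ vanish to infinite order, and so they vanish identically. ∎

**3.2. Continuation.** The next lemma is the main step.

**Lemma 3.2.1.** *For every $\varphi\in\Gamma^\omega$ there is an analytic $\tilde\varphi\colon S\to V$ such that $(P\tilde\varphi)(o)=(P\varphi)(o)$ for all $P\in\mathcal D$.*

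*Proof.* Call a germ $f$ of a $V$-valued analytic function at $s\in S$ *admissible* if (3.1.1) holds at $s$ with $g=f$ and $\psi=\varphi$. In coordinates centered at $o$, the series
$$
f_o=\sum_I(\nabla^I\varphi)(o)\,x^I/I!
$$
converges near $o$ by (a), and $(Pf_o)(o)=(P\varphi)(o)$ for all $P$. In particular $f_o$ is admissible. We have to extend it to $S$.

About an arbitrary point of $S$ choose coordinates centered there and defined near $C=\{|x|\le1\}$. Take $M$ and $\varepsilon\le1$ as in (2.1.2), and let $D=\{|x|<\varepsilon/2\}$. An admissible germ $f$ at any $s\in D$ satisfies
$$
\|\partial^If(s)\|=\|\nabla^I\varphi(s)\|\le M|I|!\,\varepsilon^{-|I|}.
$$
Therefore its Taylor series converges for $|x-x(s)|<\varepsilon$, in particular on $D$. By Lemma 3.1.1, the germs of the sum at all points of $D$ are admissible.

Thus each admissible germ over $D$ extends, uniquely, to a function on $D$ with admissible germs. This says that the admissible germs, with the usual topology of germs, form a covering space of $S$. Since $S$ is simply connected, the covering has a section through $f_o$, and this section is the function $\tilde\varphi$. ∎

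## 4. The trivialization

**4.1. Construction.** If $\varphi,\psi\in\Gamma^\omega$, the identities
$$
(P\tilde\varphi\,|\,Q\tilde\psi)=h(P\varphi,Q\psi),\qquad P,Q\in\mathcal D,
$$
hold at $o$ by Lemma 3.2.1, hence everywhere by Lemma 3.1.1. So for fixed $s$, the vectors $(P\varphi)(s)\in H_s$ have the same inner products with one another as the vectors $(P\tilde\varphi)(s)\in V$. The former are dense in $H_s$. Consequently there is a unique linear isometry $T_s\colon H_s\to V$ such that
$$
T_s\big((P\varphi)(s)\big)=(P\tilde\varphi)(s),\qquad P\in\mathcal D,\quad\varphi\in\Gamma^\omega.\tag{4.1.1}
$$

The range of $T_s$ is closed, and it contains the value and all derivatives of $\tilde\varphi$ at $s$. By (b) it contains $\tilde\varphi(o)=\varphi(o)$. These vectors are dense in $V$, and so $T_s$ is unitary.

The $T_s$ together define $T\colon H\to V$. Let $A\subset\Gamma^\infty$ be the linear span of the sections $P\varphi$, where $P\in\mathcal D$ and $\varphi\in\Gamma^\omega$. By (4.1.1), the requirement (2.1.3) is met by all sections in $A$.

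**4.2. Smooth sections.** To pass from $A$ to $\Gamma^\infty$ we approximate. The space $C^1(S;V)$ carries the topology of locally uniform convergence of functions and their first derivatives.

**Lemma 4.2.1.** *$TA$ is dense in $C^1(S;V)$.*

*Proof.* Let $W$ be the closure of $TA$. Take coordinates centered at a point $s$ and defined near $C=\{|x|\le1\}$, a function $\chi\in C^\infty(S)$ supported in $C$, and $\varphi\in\Gamma^\omega$. For $t$ in a neighborhood of $[0,1]$ put
$$
F(t)=\chi(x)\,\tilde\varphi(tx),
$$
an element of the Banach space of $C^1$ maps $S\to V$ supported in $C$. The curve $F$ is analytic, because $\tilde\varphi$ extends holomorphically to a neighborhood of $C$ in $\mathbb C^d$. By (4.1.1),
$$
F^{(n)}(1)=\chi\sum_{|I|=n}\frac{n!}{I!}\,x^I\partial^I\tilde\varphi\in TA,\qquad n=0,1,\dots.
$$
Hence (b) gives $\chi\,\tilde\varphi(s)=F(0)\in W$. The vectors $\tilde\varphi(s)=T_s\varphi(s)$ are dense in $V$, so $\chi v\in W$ for every $v\in V$.

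By a partition of unity the same holds for any compactly supported smooth $\chi$, and then by approximation for any $\chi\in C^1(S)$. Finally, any $g\in C^1(S;V)$ takes its values in a separable closed subspace of $V$. If $v_1,v_2,\dots$ is an orthonormal basis of this subspace, then $\sum(g|v_k)v_k$ converges to $g$ in $C^1(S;V)$. Thus $g\in W$. ∎

The Taylor series of $F$ about $1$, evaluated at $0$, is $\chi\sum(-x)^I\partial^I\tilde\varphi/I!$. This corresponds to Tran's series [LSz, (4.2.2)]. Here it does not matter whether it converges.

*Proof of Theorem 2.3.1 (ii).* Let $\varphi\in\Gamma^\infty$ and $v\in V$. Choose $\psi_k\in A$ with $T\psi_k$ tending to the constant $v$ in $C^1(S;V)$. Since $\|\varphi\|$ and $\|\nabla_\xi\varphi\|$ are continuous, we have, locally uniformly, $h(\varphi,\psi_k)\to(T\varphi|v)$ and
$$
\xi h(\varphi,\psi_k)=(T\nabla_\xi\varphi\,|\,T\psi_k)+(T\varphi\,|\,\bar\xi T\psi_k)\to(T\nabla_\xi\varphi\,|\,v).
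$$
Therefore
$$
(T\varphi|v)\in C^1(S),\qquad \xi(T\varphi|v)=(T\nabla_\xi\varphi\,|\,v).\tag{4.2.1}
$$
In particular $T\varphi$ is weakly continuous. Its norm is continuous too, so $T\varphi$ is continuous. The same applies to $T\nabla_\xi\varphi$. In a chart, for small $t$,
$$
T\varphi(x+te_j)-T\varphi(x)=\int_0^t(T\nabla_j\varphi)(x+ue_j)\,du,
$$
because by (4.2.1) the two sides have the same inner product with every $v$. Hence $T\varphi\in C^1(S;V)$ and $\xi T\varphi=T\nabla_\xi\varphi$. As $\nabla_\xi\varphi\in\Gamma^\infty$, induction shows that $T\varphi$ is smooth. ∎

*Proof of Theorem 2.3.1 (iii).* The map $T$ is fiberwise unitary, and on $\Gamma^\infty$ it turns $\nabla_\xi$ into $\xi$. So for $n=0,1$ it maps $\Gamma^n(S)$ bijectively onto the closure of $T\Gamma^\infty$ in $C^n(S;V)$, and $T\nabla_\xi=\xi T$ persists on $\Gamma^1(S)$. By Lemma 4.2.1, and since $C^1(S;V)$ is dense in $C^0(S;V)$, this closure is all of $C^n(S;V)$. For $n\ge2$ the spaces $\Gamma^n(S)$ and $C^n(S;V)$ are defined by the same recursion, and the claim follows by induction. ∎

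## 5. Central curvature and Hilbert bundles

The proof of Theorem 2.3.1 is complete. In this section we derive the consequences drawn from it in [LSz, 2.3–2.4].

**5.1. Projective flatness.** Let $H\to S$ be an analytic Hilbert field with nonzero fibers. Suppose it is *projectively flat*, that is, $R(\xi,\eta)$ is multiplication by a function $r(\xi,\eta)$. Wherever $\varphi\in\Gamma^\omega$ does not vanish,
$$
r(\partial_j,\partial_k)=h([\nabla_j,\nabla_k]\varphi,\varphi)/h(\varphi,\varphi).
$$
So the 2-form $r$ is analytic by Lemma 2.2.1. It is imaginary because $[\partial_j,\partial_k]h(\varphi,\varphi)=0$, and closed by the Jacobi identity.

If $a$ is a smooth imaginary 1-form, the operators $\nabla^a_\xi=\nabla_\xi-a(\xi)$ again satisfy (2.1.1), and their curvature is $r-da$. A *projective trivialization* is a map $T$ as in Definition 2.1.3, with $\nabla$ replaced by $\nabla^a$ for some 1-form $a$. The identity $a(\xi)h(\varphi,\varphi)=h(\nabla_\xi\varphi,\varphi)-(\xi T\varphi|T\varphi)$ shows that this $a$ must be smooth and imaginary, and then $da=r$. For real $\lambda\in C^\infty(S)$,
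$$
T\text{ trivializes }\nabla^a\iff e^{-i\lambda}T\text{ trivializes }\nabla^{a+i\,d\lambda}.\tag{5.1.1}
$$

**Lemma 5.1.1.** *Let $U\subset S$ be a coordinate ball and $a$ a smooth imaginary 1-form on $U$ with $da=r$. Then $\nabla^a$ has a trivialization over $U$, unique up to a constant unitary map.*

*Proof.* The homotopy formula of Poincaré's lemma provides an analytic imaginary primitive of $r$ on $U$. In view of (5.1.1) we may assume that this is $a$.

Given $\varphi\in\Gamma^\omega$ and a compact $C\subset U$, take $M$ and $c$ large. Then on $C$ the coordinate derivatives of $a(\partial_j)$ are bounded by the derivatives of the same order of $c/(1-ct)$ at $t=0$. The covariant derivatives of $\varphi$ are bounded in the same way by those of $M/(1-ct)$. Expanding by Leibniz's rule and comparing term by term,
$$
\|\nabla^a_{j_n}\cdots\nabla^a_{j_1}\varphi\|\le
\Big(\frac d{dt}+\frac c{1-ct}\Big)^n\frac M{1-ct}\,\Big|_{t=0}
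=M(n+1)!\,c^n\le M\,n!\,(2c)^n.
$$
So (2.1.2) holds for the flat connection $\nabla^a$ and the coordinate vector fields of $U$. This is all that the proof of Theorem 2.3.1 used, and the lemma follows. ∎

**Theorem 5.1.2** ([LSz, Theorem 2.4.2]). *Suppose $S$ is connected and $H\to S$ is a projectively flat analytic Hilbert field.*

*(i) Any two projective trivializations satisfy $T'=f\cdot\tau T$, where $f\in C^\infty(S)$ and $\tau$ is unitary.*

*(ii) If $S$ is simply connected and $r$ is exact, then a projective trivialization exists.*

*Proof.* (i) By (5.1.1) and Lemma 5.1.1, on each coordinate ball $T'_sT_s^{-1}$ is a constant unitary map times a smooth unimodular function. Modulo scalars it is therefore locally constant, hence constant.

(ii) Choose a smooth imaginary $a$ on $S$ with $da=r$. By Lemma 5.1.1 all fibers are isomorphic to one Hilbert space $V$, and the germs of $V$-valued trivializations of $\nabla^a$ form a covering space of $S$. Any section of this covering is a projective trivialization. ∎

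**5.2. Bundles.** Over an arbitrary base the local trivializations fit together to form a bundle.

**Corollary 5.2.1** ([LSz, Corollaries 2.3.3 and 2.4.3]). *Let $H\to S$ be an analytic Hilbert field that is flat, resp. projectively flat. Then there is a fiberwise unitary map $F$ of $H$ onto a Hermitian Hilbert bundle $K\to S$ with a flat, resp. projectively flat, connection $\nabla^K$, such that $F\varphi$ is smooth and $F\nabla_\xi\varphi=\nabla^K_\xi F\varphi$ for all $\varphi\in\Gamma^\infty$. For any other such pair $(K',F')$, the map $F'F^{-1}$ is an isomorphism of Hermitian bundles with connection.*

*Proof.* Let $K=H$ and $F=\mathrm{id}$. As bundle charts take all trivializations, resp. projective trivializations, over coordinate balls. By Theorems 2.3.1 and 5.1.2 these exist, and locally any two differ by a constant unitary map, resp. by such a map times a smooth unimodular function. The connections $d$, resp. $d+a$, in these charts agree on overlaps by (5.1.1), and define $\nabla^K$.

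Given $(K',F')$, the connection of $K'$ is Hermitian, by (2.1.1) and density. Consider a local trivialization of $K'$ in which the connection form is zero, resp. scalar. In it the metric is constant, resp. constant up to a smooth positive factor, so the trivialization can be taken isometric. Its composition with $F'$ is then one of the charts of $K$, which proves the last claim. ∎
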